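\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tensor}{\mathbin{\bar\otimes}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\nemb}{\not\hookrightarrow}
\title[An operator ideal in $L_p(\R)$]{An elementary construction of an operator ideal in $L_p(\R)$ whose commutative core does not embed into $L_p(0,1)$}
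\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $1\leq p<2$. Gao and Huang found a separable symmetric sequence space $E$ which does not embed into $L_p(0,1)$, although the ideal $C_E$ embeds into the $L_p$-space of a finite von Neumann algebra. We give a short, self-contained proof of their theorem, based on exterior powers of matrices and on the inequalities of H\"older and Khintchine. It also shows that the algebra can be taken to be the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}
\maketitle

\section{Introduction}

A norm on the space $c_{00}$ of finitely supported complex sequences is called symmetric if it is unchanged when the coordinates are permuted or multiplied by unimodular scalars. The completion of $c_{00}$ in such a norm is a separable symmetric Banach sequence space $E\subset c_0$, with unit vector basis $(e_k)_{k\geq1}$. The compact operators $A$ on $\ell_2$ whose singular value sequence $\mu(A)$ lies in $E$ form a Banach ideal $C_E$, with norm $\norm{A}_{C_E}=\norm{\mu(A)}_E$. The union $\bbM_\infty$ of the upper left $N\times N$ corners $\bbM_N$ is dense in $C_E$ (see \cite[Chapter~III]{GK}). The diagonal operators in $C_E$ form a copy of $E$, known as the commutative core of $C_E$.

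A noncommutative probability space is a von Neumann algebra $\A$ with a faithful normal tracial state $\tau$. The space $L_p(\A)$ is the completion of $\A$ in the norm $\norm{x}_p=\tau(|x|^p)^{1/p}$. The hyperfinite $\mathrm{II}_1$ factor, with its tracial state, is denoted by $\R$. The notation $X\emb Y$ means that the Banach space $X$ is isomorphic to a subspace of $Y$.

Junge, Sukochev and Zanin proved two embedding theorems for $1\leq p<2$ and separable $E\neq\ell_p$. If $E\emb L_p(0,1)$, then $C_E\emb L_p(\R)$ \cite[Theorem~3]{JSZ}. If $E$ embeds into the $L_p$-space of a finite von Neumann algebra, then so does $C_E$, possibly for a different algebra \cite[Theorem~6]{JSZ}. They then asked the following.

\begin{quest}[{\cite[Question~8]{JSZ}}]\label{question}
Let $1\leq p<2$. If $C_E$ embeds into the $L_p$-space of a finite von Neumann algebra, must $E$ embed into $L_p(0,1)$?
\end{quest}

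Gao and Huang \cite[Theorem~1.1]{GH} gave a separable counterexample for each such $p$. The purpose of this note is to give a simpler proof of their theorem. We obtain it in the following stronger form, in which $\R$ replaces an unspecified noncommutative probability space.

\begin{theorem}\label{thm:main}
Let $1\leq p<2$. Some separable symmetric Banach sequence space $E$ satisfies
\[
 C_E\emb L_p(\R)\qquad\text{and}\qquad E\nemb L_p(0,1).
\]
\end{theorem}

The proof in \cite{GH} first extends the symmetrization theorem of Maurey and Schechtman \cite{MS} to vector-valued functions. It then invokes three substantial results: the cotype $2$ property of noncommutative $L_p$-spaces, a non-embedding theorem of Haagerup, Rosenthal and Sukochev \cite[Corollary~1.4]{HRS}, and \cite[Theorem~6]{JSZ}. None of these four ingredients is used here. Instead, we work with a class of spaces $E$ for which an embedding of $C_E$ can be written down directly.

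\begin{theorem}\label{thm:quant}
Let $1\leq p<2$ and let $\A$ be a noncommutative probability space. For $t\geq1$, let $0<\beta_t<1$ and let $y_t\in L_p(\A)$ be nonzero and self-adjoint, with $\sum_t\beta_t^{1/p}\norm{y_t}_p<\infty$. Let $\chi_{tk},\chi'_{tk}$, $t,k\geq1$, be independent $\{0,1\}$-valued random variables on a probability space $\Omega$, with $\E\chi_{tk}=\E\chi'_{tk}=\beta_t$. Put
\[
 \xi_{tk}=\chi_{tk}-\chi'_{tk},\qquad
 Z_k=\sum_{t\geq1}\xi_{tk}y_t,\qquad
 \norm{a}_E=\Norm{\sum_k|a_k|Z_k}_{L_p(\Omega;L_p(\A))}.
\]
Then $\norm{\cdot}_E$ is a symmetric norm on $c_{00}$, and its completion $E$ satisfies $C_E\emb L_p(\R\tensor\A)$.
\end{theorem}

Theorem~\ref{thm:quant} is proved by letting matrices act on the exterior algebra. This operation, fermionic second quantization, is classical, as are the algebras and traces that we use with it (see \cite{Br,SV}). The idea of embedding an ideal by quantizing a random process comes from \cite{J,JSZ}, where the process is Poisson. With Bernoulli variables, the construction reduces to finite-dimensional linear algebra.

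To deduce Theorem~\ref{thm:main}, we take the $y_t$ to be weighted, symmetrized matrix units. The lacunary weights, the constant blocks and the estimate of the interaction between different scales are adapted from \cite{GH}, which builds on \cite{MS}. The comparison of rows and columns with diagonals comes from \cite{HRS}. The saving is that we never identify the span of the blocks. We only estimate their sums along rows, columns and diagonals, up to an additive constant, and these estimates already contradict a scalar inequality going back to Littlewood \cite{L}.

\section{Second quantization of Bernoulli variables}

We use two standard properties of $\R$ (see \cite{MvN}). First, a finite or countable tracial tensor product of copies of $\R$ is isomorphic to $\R$. Second, a finite-dimensional noncommutative probability space has a trace-preserving embedding into $\R$, which is unique up to unitary conjugation. Hence an increasing chain of such spaces can be embedded into $\R$ one step at a time.

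\begin{lemma}\label{lem:fock}
For $0<\beta<1$, there is a linear map $Q\colon\bbM_\infty\to\R$ such that $Q(A^*)=Q(A)^*$ and
\begin{enumerate}
\item[(i)] the images $Q(e_{kk})$ of the diagonal matrix units are commuting, independent projections of trace $\beta$;
\item[(ii)] for each unitary $U\in\bbM_N$, there is a unitary $W\in\R$ with $Q(UAU^*)=WQ(A)W^*$ for all $A\in\bbM_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda^r\bbC^N$ be the $r$th exterior power of $\bbC^N$. It has the orthonormal basis $e_S=e_{k_1}\wedge\dots\wedge e_{k_r}$, where $S=\{k_1<\dots<k_r\}\subset\{1,\dots,N\}$. Define an algebra and a faithful tracial state on it by
\[
 \B_N=\bigoplus_{r=0}^NB(\Lambda^r\bbC^N),\qquad
 \nu_N\big((b_r)_r\big)=\sum_{r=0}^N\beta^r(1-\beta)^{N-r}\Tr(b_r).
\]
For $A\in\bbM_N$, let $Q_N(A)\in\B_N$ vanish on $\Lambda^0\bbC^N$ and act on the other summands by
\[
 Q_N(A)(v_1\wedge\dots\wedge v_r)=\sum_{l=1}^rv_1\wedge\dots\wedge Av_l\wedge\dots\wedge v_r.
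\]
The map $Q_N$ is linear and preserves adjoints. We have $Q_N(e_{kk})e_S=\mathbf 1_{\{k\in S\}}e_S$, and $\nu_N$ gives $e_S$ the weight $\beta^{|S|}(1-\beta)^{N-|S|}$. Thus (i) holds in $\B_N$. So does (ii), with $W(v_1\wedge\dots\wedge v_r)=Uv_1\wedge\dots\wedge Uv_r$.

It remains to check compatibility in $N$. The decomposition
\[
 \Lambda^r\bbC^{N+1}=\Lambda^r\bbC^N\oplus\big(\Lambda^{r-1}\bbC^N\wedge e_{N+1}\big)
\]
gives a unital embedding $(b_r)_r\mapsto(b_r\oplus b_{r-1})_r$ of $\B_N$ into $\B_{N+1}$, where $b_{-1}$ and $b_{N+1}$ are omitted. It preserves the trace because $(1-\beta)+\beta=1$. It takes $Q_N(A)$ to $Q_{N+1}(A)$ because $Ae_{N+1}=0$ for $A\in\bbM_N$. Embed the chain $\B_1\subset\B_2\subset\cdots$ into $\R$, and let $Q$ agree with $Q_N$ on $\bbM_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Since $\norm{\xi_{tk}}_p^p\leq2\beta_t$, the series for $Z_k$ converges absolutely in $L_p(\Omega;L_p(\A))$. The $Z_k$ are independent, identically distributed and symmetric. They are nonzero, since $\E(Z_k\mid\xi_{1k})=\xi_{1k}y_1$. For real $a\in c_{00}$, the quantity $\norm{\sum_ka_kZ_k}_p$ is therefore invariant under permutations and changes of sign, and by convexity it is nondecreasing in each $|a_k|$. It follows that $\norm{\cdot}_E$ is a symmetric norm, and that $\norm{a}_E=\norm{\sum_ka_kZ_k}_p$ for real $a$.

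Let $Q_t$ be the map of Lemma~\ref{lem:fock} for $\beta=\beta_t$. Put $\N=\overline{\bigotimes}_{t\geq1}(\R\tensor\R)\cong\R$, and regard
\[
 \Delta_t(A)=Q_t(A)\otimes1-1\otimes Q_t(A)
\]
as an element of the $t$th factor of $\N$. By Lemma~\ref{lem:fock}(i), the operators $\Delta_t(e_{kk})$, $t,k\geq1$, commute and have the same joint distribution as the $\xi_{tk}$. We may thus assume that $L_\infty(\Omega)\subset\N$ and $\Delta_t(e_{kk})=\xi_{tk}$. Then $L_p(\Omega;L_p(\A))$ is isometrically contained in $L_p(\N\tensor\A)$. Define
\begin{equation}\label{eq:T}
 T(A)=\sum_{t\geq1}\Delta_t(A)\otimes y_t,\qquad A\in\bbM_\infty.
\end{equation}
For $A=\diag(a)$, this series converges absolutely in $L_p(\N\tensor\A)$ to $\sum_ka_kZ_k$.

Now let $A\in\bbM_N$ be self-adjoint, and write $A=U\diag(a)U^*$ with $U$ unitary and $a$ real. Let $W_t$ be given by Lemma~\ref{lem:fock}(ii) for $Q_t$ and $U$. For finite $F\subset\bbN$, the unitary $\big(\bigotimes_{t\in F}(W_t\otimes W_t)\big)\otimes1$ conjugates $\sum_{t\in F}\Delta_t(\diag(a))\otimes y_t$ to $\sum_{t\in F}\Delta_t(A)\otimes y_t$. Hence \eqref{eq:T} converges absolutely for $A$ as well, and
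\[
 \norm{T(A)}_p=\Norm{\sum_ka_kZ_k}_p=\norm{a}_E=\norm{A}_{C_E}.
\]
By linearity, $T$ is defined on all of $\bbM_\infty$. It preserves adjoints, since the $y_t$ are self-adjoint. Taking the real or imaginary part is a contraction in both $C_E$ and $L_p(\N\tensor\A)$, so
\[
 \tfrac12\norm{A}_{C_E}\leq\norm{T(A)}_p\leq2\norm{A}_{C_E},\qquad A\in\bbM_\infty.
\]
By density, $T$ extends to the required embedding of $C_E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix $1\leq p<2$, and put
\[
 q=\frac{4p}{p+2}\in(p,2),\qquad \delta=\frac1p-\frac1q=\frac1q-\frac12>0.
\]
The \emph{lines} of the square $\{1,\dots,n\}^2$ are its $n$ rows and its $n$ columns. Its \emph{diagonals} are the $n$ sets $\{(i,j):j-i\equiv d\pmod n\}$, which partition the square. Below, $L$ runs over the lines and $D$ over the diagonals. For a scalar matrix $a$ and a subset $F$ of the square, write $|a|_F=(\sum_{(i,j)\in F}|a_{ij}|^2)^{1/2}$.

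\begin{lemma}\label{lem:littlewood}
Every complex $n\times n$ matrix $a$ satisfies
\[
 \sum_D|a|_D^p\leq n^{(2-p)/4}\sum_L|a|_L^p.
\]
\end{lemma}

\begin{proof}
Let $r_i$ and $c_j$ be the Euclidean norms of the rows and columns of $a$, and put $w=\sum_ir_i^p+\sum_jc_j^p$. Summing over the nonzero entries and applying H\"older's inequality, we get
\begin{align*}
 \sum_{i,j}|a_{ij}|^q
 &=\sum_{i,j}\big(|a_{ij}|^2r_i^{p-2}\big)^{q/4}\big(|a_{ij}|^2c_j^{p-2}\big)^{q/4}\big(r_i^pc_j^p\big)^{1-q/2}\\
 &\leq w^{q/4}\,w^{q/4}\,(w^2)^{1-q/2}=w^{q/p}.
\end{align*}
(For $p=1$, this is the mixed norm estimate behind Littlewood's $4/3$ inequality \cite{L}.) Since $p<q<2$, it follows that
\[
 \sum_D|a|_D^p\leq n^{1-p/q}\Big(\sum_D|a|_D^q\Big)^{p/q}
 \leq n^{1-p/q}\Big(\sum_{i,j}|a_{ij}|^q\Big)^{p/q}\leq n^{(2-p)/4}w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A=\bigoplus_{n\geq1}\bbM_{2n}$, with the trace $2^{-n}(2n)^{-1}\Tr$ on the $n$th summand. Placing the summands in orthogonal corners of trace $2^{-n}$, we regard $\A$ as a subalgebra of $\R$. In the $n$th summand, consider the self-adjoint elements
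\[
 x_{(n,i,j)}=(n2^n)^{1/p}(e_{i,n+j}+e_{n+j,i}),\qquad 1\leq i,j\leq n.
\]
Enumerate all triples $(n,i,j)$ by $t=1,2,\dots$, so that $\bbN$ becomes a disjoint union of squares, one of each size. For a real $n\times n$ matrix $a$, we have $\|\sum_{i,j}a_{ij}x_{(n,i,j)}\|_p^p=\Tr|a|^p$. In particular, $\norm{x_t}_p=1$, and for real coefficients
\begin{equation}\label{eq:units}
 \Norm{\sum_{t\in L}a_tx_t}_p=\Big(\sum_{t\in L}|a_t|^2\Big)^{1/2},\qquad
 \Norm{\sum_{t\in D}a_tx_t}_p=\Big(\sum_{t\in D}|a_t|^p\Big)^{1/p}.
\end{equation}
Set
\[
 m_t=2^{t^2},\qquad \beta_t=1/m_t,\qquad y_t=m_t^{1/q}x_t.
\]
Then $\sum_t\beta_t^{1/p}\norm{y_t}_p=\sum_tm_t^{-\delta}<\infty$. Theorem~\ref{thm:quant} gives a separable symmetric Banach sequence space $E$ such that $C_E$ embeds into $L_p(\R\tensor\A)\subset L_p(\R\tensor\R)\cong L_p(\R)$. We show that $E\nemb L_p(0,1)$.

\medskip
\noindent\textit{Estimates along lines and diagonals.}
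Choose disjoint sets $B_s\subset\bbN$ with $|B_s|=m_s$, and put
\[
 u_s=m_s^{-1/q}\sum_{k\in B_s}e_k,\qquad \eta_{st}=\sum_{k\in B_s}\xi_{tk}.
\]
By the definition of the norm of $E$, every finite $F\subset\bbN$ satisfies
\begin{equation}\label{eq:blocks}
 \Norm{\sum_{s\in F}u_s}_E=\Norm{\sum_{s\in F}\sum_{t\geq1}(m_t/m_s)^{1/q}\eta_{st}x_t}_p.
\end{equation}
We have $\E\eta_{st}^2\leq2m_s/m_t$. For $t<s$ we use $\norm{\eta_{st}}_p\leq\norm{\eta_{st}}_2$. For $t>s$ we use $|\eta_{st}|^p\leq\eta_{st}^2$, which holds because $\eta_{st}$ is an integer. In both cases,
\[
 (m_t/m_s)^{1/q}\norm{\eta_{st}}_p\leq2\min\{m_s/m_t,\,m_t/m_s\}^\delta.
\]
The terms with $t\neq s$ in \eqref{eq:blocks} therefore have total norm at most
\[
 K:=4\sum_{s<t}(m_s/m_t)^\delta\leq4\sum_{t\geq1}t\,2^{-\delta t}<\infty.
\]
For the remaining terms, we have
\[
 \E\eta_{ss}^2\leq2,\qquad \E|\eta_{ss}|^p\geq2(1-1/m_s)^{2m_s-1}\geq\tfrac18.
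\]
Indeed, $|\eta_{ss}|=1$ whenever exactly one of the $2m_s$ variables $\chi_{sk},\chi'_{sk}$, $k\in B_s$, equals $1$, and $(1-1/m)^m\geq1/4$ for $m\geq2$. Apply \eqref{eq:units} pointwise on $\Omega$ to $\sum_{s\in F}\eta_{ss}x_s$ and integrate, using $p\leq2$ when $F$ is a line. For the lines and diagonals of the $n$th square, this gives
\begin{equation}\label{eq:growth}
 \Norm{\sum_{s\in L}u_s}_E\leq(2n)^{1/2}+K,\qquad
 \Norm{\sum_{s\in D}u_s}_E\geq(n/8)^{1/p}-K.
\end{equation}

\medskip
\noindent\textit{Non-embedding into $L_p(0,1)$.}
Suppose that $V\colon E\to L_p(0,1)$ is an isomorphic embedding, and put $f_s=Vu_s$. The $u_s$ have disjoint supports, so $\|\sum_{s\in F}\varepsilon_su_s\|_E$ does not depend on the signs $\varepsilon_s=\pm1$. Averaging over the signs and applying Khintchine's inequality, we obtain
\[
 \Norm{\sum_{s\in F}u_s}_E^p\asymp\E_\varepsilon\int_0^1\Big|\sum_{s\in F}\varepsilon_sf_s\Big|^p
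 \asymp\int_0^1\Big(\sum_{s\in F}|f_s|^2\Big)^{p/2},
\]
with constants depending only on $p$ and $V$. Now apply Lemma~\ref{lem:littlewood} to the matrix $(f_{(n,i,j)})_{i,j}$ at each point of $(0,1)$, and integrate. With $C$ independent of $n$, we get
\[
 \sum_D\Norm{\sum_{s\in D}u_s}_E^p\leq Cn^{(2-p)/4}\sum_L\Norm{\sum_{s\in L}u_s}_E^p.
\]
By \eqref{eq:growth}, the left side is at least $(1/8-o(1))n^2$, while the right side is $O(n^{(2-p)/4}\cdot n\cdot n^{p/2})=O(n^{(6+p)/4})$. Since $p<2$, this is impossible for large $n$.
\end{proof}

\begin{remark}
The proof that $E\nemb L_p(0,1)$ does not use Lemma~\ref{lem:fock}. If one is willing to quote \cite[Theorem~6]{JSZ}, as is done in \cite{GH}, then Section~2 can be cut down to the first paragraph of the proof of Theorem~\ref{thm:quant}. Indeed, separating real and imaginary parts shows that $a\mapsto\sum_ka_kZ_k$ embeds $E$ into $L_p(L_\infty(\Omega)\tensor\A)$, and $E\neq\ell_p$ because $E\nemb L_p(0,1)$. That route also answers Question~\ref{question}, but leaves the target algebra unspecified.
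\end{remark}

\end{document}
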